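\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The inelastic Boltzmann equation in one space dimension]{Global solutions to the inelastic Boltzmann equation\\ in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for a granular gas in a periodic slab, with initial data of arbitrary size. For hard spheres whose restitution coefficient tends to one at small impact speeds, as for viscoelastic grains, we prove that there is a unique global mild solution, bounded on finite time intervals. For hard rods, the same holds for all masses and in particular for every constant restitution coefficient, so that inelastic collapse does not occur.
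\end{abstract}
\maketitle

\section{Introduction}

A dilute granular gas whose state depends on one periodic variable $x\in\T=\R/\mathbb Z$ is described by a density $f(t,x,v)\ge0$ of particles with velocity $v\in\R^d$. The particles are spheres if $d=3$ and rods if $d=1$. The density solves the inelastic Boltzmann equation \cite{BrP,Vi}
\begin{equation}\label{a1}
\partial_tf+v_1\partial_xf=Q(f):=Q^+(f)-\nu[f]\,f,\qquad f(0)=f_0,
\end{equation}
where $\nu[f](v)=\int|v-z|f(z)\,dz$ and
\begin{equation}\label{a2}
\int Q^+(f)\,\phi\,dv=\frac12\int f(w)f(z)\,\big[\phi(w')+\phi(z')\big]\,d\alpha .
\end{equation}
Here $w,z$ are the incoming velocities, $u=w-z$, and $n$ is the direction of impact. If $d=3$, then $n\in\mathbb S^2$ and $d\alpha=\pi^{-1}(u\cdot n)_+\,dn\,dw\,dz$. If $d=1$, then $n=\sgn u$ and $d\alpha=|u|\,dw\,dz$. The outgoing velocities are
\begin{equation}\label{a3}
w'=w-\ell(r)n,\qquad z'=z+\ell(r)n,\qquad r=u\cdot n,\qquad \ell(r)=\frac{1+e(r)}2\,r,
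\end{equation}
and $e(r)\in(0,1]$ is the restitution coefficient. The two usual choices are a constant, and the viscoelastic law \cite{AL,BrP} given by
\begin{equation}\label{a4}
e(r)+a_0\,r^{1/5}e(r)^{3/5}=1,\qquad a_0>0 .
\end{equation}

Unless $e\equiv1$, there is no $H$-theorem. Collisions contract velocities, and the entropy $\int f\log f$ may grow at a rate proportional to the number of collisions, which is quadratic in $f$. The DiPerna--Lions theory is therefore unavailable, and even the existence of weak solutions for large inhomogeneous data is a well-known open problem \cite{Vi}. There are also reasons to expect singularities. Finitely many inelastic rods can collide infinitely often in finite time \cite{MY}, large granular systems form clusters \cite{GZ}, and the density of planar flows can blow up in ideal granular hydrodynamics \cite{FMAL}.

To our knowledge, global inhomogeneous solutions for inelastic spheres have been obtained only in perturbative regimes: near vacuum \cite{Al}, and for nearly elastic collisions near homogeneous states \cite{ALT,Tr}. For rods, Benedetto and Pulvirenti \cite{BeP} adapted Bony's functional \cite{Bo} and obtained global solutions under restrictions on the mass or on the restitution law. More is known for elastic collisions in a slab. Weak solutions \cite{Ce} and strong solutions \cite{BCP,Wy} were first constructed for truncated kernels, and Zhu \cite{Zh} has recently proved global well-posedness for elastic hard spheres with large data.

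Our purpose is to treat large data when $e\not\equiv1$. We assume that
\begin{itemize}
\item[(H1)] $e:[0,\infty)\to(0,1]$ is continuous and non-increasing, and $\vartheta(r):=re(r)$ belongs to $C^1([0,\infty))$;
\item[(H2)] there is $c_0>0$ such that $\vartheta'(r)\ge c_0/(1+r)$ for $r\ge0$.
\end{itemize}
Positive constants satisfy (H1)--(H2). So does \eqref{a4}, for which $e(0)=1$, $\vartheta'=e(2+3e)/(3+2e)$, and $e(r)\ge c(1+r)^{-1/3}$. We prove global well-posedness with no restriction on the size of the data for spheres when $e(0)=1$, and for rods in all cases. For spheres with $e(0)<1$ our result is partial: blow-up requires a definite mass to concentrate at a point.

Our collision estimate has an analogue in the work of Escher, Hillairet, Lauren\c cot, and Walker on thin films with surfactant \cite[Section~4.2]{EHLW}. They use that, in one dimension, the supremum of a density is controlled by its mass and its entropy dissipation. Multiplying by the mass once more bounds the square of the density in $L_1$ of space and time, although the entropy itself gives no such bound. For \eqref{a1}, the supremum is replaced by the flux of particles through a line of the $(t,x)$-plane, and the square by the number of collisions. An additional difficulty is that the dissipation is now bounded only in terms of the number of collisions, so the two estimates have to be closed together. For rods of large mass they do not close, and we add an argument based on the particles that never collide again.

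We use interaction functionals of Bony's type, which Cercignani \cite{Ce} combined with the entropy dissipation; the inelastic entropy balance of \cite{GPV}; Carleman's representation and polynomially weighted pointwise bounds \cite{Ca,GMM}; and Di Blasio's $L_1$ estimate \cite{DB}. We claim nothing new for $e\equiv1$. Our proofs do not rely on \cite{Zh}, but the steps that are insensitive to $e$ may overlap with that paper.

The results are stated in Section~\ref{s2}. In Section~\ref{s3} we show that a solution can be continued as long as the number of collisions is finite. This number is estimated in Section~\ref{s4} for spheres and in Section~\ref{s5} for rods.

\section{Mild solutions and main results}\label{s2}

We begin with the balance laws. Put $\rho=\int f\,dv$ and $F=f(w)f(z)$. Collisions conserve mass and momentum, and they lower $|w|^2+|z|^2$ by $(1-e(r)^2)r^2/2$. Hence
\begin{equation}\label{b1}
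\int_\T\rho(t)\,dx=M,\qquad \iint|v|^2f(t)\,dv\,dx+\frac14\int_0^t\!\!\int_\T\!\int(1-e^2)r^2F\,d\alpha\,dx\,ds=E,
\end{equation}
where $M=\iint f_0$ and $E=\iint|v|^2f_0$. The number of collisions is measured by
\[
\mathcal C(t_1,t_2):=\int_{t_1}^{t_2}\!\!\int_\T\!\int F\,d\alpha\,dx\,dt=\int_{t_1}^{t_2}\!\!\iint Q^+(f)=\int_{t_1}^{t_2}\!\!\iint\nu[f]f .
\]

By (H2), $\vartheta$ is a diffeomorphism of $[0,\infty)$. The map $(w,z,n)\mapsto(w',z',-n)$ preserves $w+z$ and the part of $u$ orthogonal to $n$, and it changes $r$ into $\vartheta(r)$. Consequently,
\begin{equation}\label{b2}
\int\Psi(w',z')\,J(r)\,d\alpha=\int\Psi(w,z)\,d\alpha,\qquad J:=e\,\vartheta' .
\end{equation}
Thus $\tilde F:=J(r)f(w')f(z')$ has the same integral as $F$, and the dissipation
\[
\mathcal D(t):=\int_0^t\!\!\int_\T\!\int F\log(F/\tilde F)\,d\alpha\,dx\,ds
\]
is nonnegative. Formally, $\mathcal H=\iint f\log f$ satisfies
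\begin{equation}\label{b3}
2\mathcal H(t)+\mathcal D(t)=2\mathcal H(0)+\int_0^t\!\!\int_\T\!\int F\log(1/J)\,d\alpha\,dx\,ds .
\end{equation}
The energy balance \eqref{b1} controls the last term except for slow collisions. This leads us to set
\begin{equation}\label{b4}
\kappa:=\log\frac1{J(0)}=2\log\frac1{e(0)},\qquad m_*:=\frac{\exp(-64(\kappa+2))}{\sqrt{2\kappa}}\in(0,\infty].
\end{equation}

We write $\br v=(1+|v|^2)^{1/2}$, $\|f\|_k=\operatorname{ess\,sup}\br v^k|f|$, and $f^\#(t,y,v)=f(t,y+tv_1,v)$.

\begin{definition}\label{def}
If $d=3$, fix $k\ge15$ and let $X$ be the set of functions $f\ge0$ on $\T\times\R^3$ with $\|f\|_k<\infty$. If $d=1$, fix $V>0$, put $k=0$, and let $X$ be the set of bounded functions $f\ge0$ on $\T\times\R$ that vanish for $|v|>V$. Given $f_0\in X$, a \emph{mild solution} to \eqref{a1} on $[0,T)$ is a measurable function $f$ such that
\begin{itemize}
\item $f(t)\in X$ for $t<T$, and $\|f(t)\|_k$ is bounded on compact subsets of $[0,T)$;
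\item $f^\#(t)=f_0+\int_0^tQ(f)^\#(s)\,ds$ for $t<T$ and almost every $(y,v)$.
\end{itemize}
\end{definition}

Mild solutions decay fast enough in $v$ for \eqref{b1} to hold. Assumptions (H1)--(H2) are in force from now on. Our main results are the following.

\begin{theorem}\label{T1}
Let $d=3$ and $f_0\in X$.
\begin{itemize}
\item[(i)] If $e(0)=1$, in particular for the viscoelastic law \eqref{a4}, then \eqref{a1} has a unique mild solution on $[0,\infty)$.
\item[(ii)] If $e(0)<1$, then \eqref{a1} has a unique maximal mild solution. If its existence time $T$ is finite, then $\rho(t)$ converges weakly as $t\to T$ to a measure with an atom of mass at least $m_*$. In particular, the solution is global if $M<m_*$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $d=1$. For every $f_0\in X$, equation \eqref{a1} has a unique mild solution on $[0,\infty)$.
\end{theorem}

Both theorems rest on a continuation criterion.

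\begin{theorem}\label{T3}
Let $d\in\{1,3\}$ and $f_0\in X$. Then \eqref{a1} has a unique maximal mild solution. If its existence time $T$ is finite, then $\mathcal C(0,T)=\infty$.
\end{theorem}

\section{Existence of solutions while the number of collisions is finite}\label{s3}

\subsection{Fluxes through lines}
Let $f$ be a mild solution on $[0,T)$. For $a\in(0,1/2]$, define
\[
s_a(x):=\frac{\sgn x}2\Big(1-\frac{|x|}a\Big)_+,\qquad
\omega_a:=\sup_{t<T,\ x\in\T}\int_{|y-x|<a}\rho(t,y)\,dy .
\]
We regard $s_a$ as a function on $\T$, so that $s_a'=\delta_0-(2a)^{-1}\mathbf 1_{(-a,a)}$. The next lemma is analogous to the one-dimensional embedding used in \cite{EHLW}.

\begin{lemma}\label{L1}
Let $0\le t_1<t_2<T$, and let $\beta(w,z)$ be measurable with $|\beta|\le1$. For almost every $(y,w)$,
\begin{multline}\label{c1}
\int_{t_1}^{t_2}\!\!\int\beta\,(z_1-w_1)f(t,y+tw_1,z)\,dz\,dt\\
\le\omega_a+\frac1{2a}\int_{t_1}^{t_2}\!\!\iint|\beta|\,|z_1-w_1|f\,dz\,dx\,dt+\frac12\int_{t_1}^{t_2}\!\!\int_\T\Big|\int\beta\,Q(f)\,dz\Big|\,dx\,dt .
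\end{multline}
If $\beta$ is antisymmetric and $\psi(t,x,w):=\iint s_a(x-y)\beta(w,z)f(t,y,z)\,dz\,dy$, then
\begin{equation}\label{c2}
\int_{t_1}^{t_2}\!\!\int_\T\!\iint\beta\,u_1F\,dw\,dz\,dx\,dt\le M^2+\frac{t_2-t_1}a\,M(M+E)+2\int_{t_1}^{t_2}\!\!\iint\psi\,Q(f).
\end{equation}
\end{lemma}

\begin{proof}
Fix $w$ and put $g(t,y)=\iint s_a(x-y-tw_1)\beta(w,z)f(t,x,z)\,dz\,dx$. Then $|g|\le\omega_a/2$. By \eqref{a1}, $g$ is locally Lipschitz, and almost everywhere
\[
\partial_tg=\int\beta\,(z_1-w_1)\Big[f(t,y+tw_1,z)-\frac1{2a}\int_{|x-y-tw_1|<a}f\,dx\Big]dz+\iint s_a\,\beta\,Q(f)\,dz\,dx .
\]
Integration in time gives \eqref{c1}. Next, $I(t)=\iint\psi f$ is a symmetric quadratic form in $f$ with $|I|\le M^2/2$. The same computation yields
\[
I'=\int_\T\!\iint\beta u_1F-\frac1{2a}\iint_{|x-y|<a}\iint\beta u_1f(x,w)f(y,z)+2\iint\psi\,Q(f).
\]
Since $\iint\br vf\le M+E$, this gives \eqref{c2}.
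\end{proof}

\subsection{Estimates on the gain term}
In this subsection $d=3$, and $(t,x)$ is fixed. We use only that $r/2\le\ell(r)\le r$ and $\ell'\ge1/2$. Define a measure $\mathfrak m$ on triples $(v,w,z)$ by
\[
\int\Psi\,d\mathfrak m=\int\big[\Psi(w',w,z)+\Psi(z',w,z)\big]\,d\alpha .
\]
It is symmetric in $(w,z)$, and $\int Q^+(f)\phi=\frac12\int\phi(v)f(w)f(z)\,d\mathfrak m$. We put
\[
p=v-z,\qquad \xi=|p|/|u|,\qquad \mathcal B_\delta=\{|u_1|\le\delta|u|\},\qquad \gamma_j=\frac{32}{3(j-2)} .
\]

\begin{lemma}\label{L2}
We have $\xi\le1$ $\mathfrak m$-almost everywhere. There are kernels $P$ and $K$ with $d\mathfrak m=P(w,z;dv)\,dw\,dz=K(v,z;dw)\,dv\,dz$ such that, for $j>2$ and $\delta\in(0,1/8]$,
\begin{gather}
P(w,z;\R^3)=2|u|,\qquad\int\xi^j\,P(w,z;dv)\le\gamma_j|u|,\qquad\int\xi^j\,K(v,z;dw)\le\gamma_j|p|,\label{c3}\\
K(v,z;\{\xi\ge1/2\})\le C|p|,\qquad K(v,z;\{\xi\ge1/2\}\cap\mathcal B_\delta)\le C\sqrt\delta\,|p| .\label{c4}
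\end{gather}
\end{lemma}

\begin{proof}
Let $b=r-\ell(r)\in[0,r/2]$. If $v=w'$, then $p=u-\ell n$ and $p\cdot n=b$, so that
\begin{equation}\label{c5}
|u|^2=|p|^2+r^2-b^2\ge|p|^2+\tfrac34r^2 .
\end{equation}
If $v=z'$, then $p=\ell n$ and $|p|\le r$. In both cases $\xi\le1$. For fixed $u$, the measure $\pi^{-1}(u\cdot n)_+dn$ has mass $|u|$, and after normalization $\tau=r^2/|u|^2$ is uniform on $(0,1)$. We have $\xi^2\le1-3\tau/4$ in the first case and $\xi^2\le\tau$ in the second. Hence $\int\xi^jP\le(8/3+2)|u|/(j+2)\le\gamma_j|u|$. It remains to study $K=K_1+K_2$, where $K_1$ and $K_2$ correspond to the two cases.

\emph{The case $v=w'$.} For fixed $(r,n)$, the vector $u$ ranges over the plane $u\cdot n=r$, and its translate $p$ over the plane $p\cdot n=b$. By the coarea formula,
\[
\int_{\mathbb S^2}dn\int_{p\cdot n=b}\Psi\,d^2p=\int_{|p|>b}\frac{dp}{|p|}\int_0^{2\pi}\Psi\,d\varphi,
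\]
where $\varphi$ is the angle on the circle $\{n:p\cdot n=b\}$. Thus $K_1$ is the image of $(\pi|p|)^{-1}r\,\mathbf 1_{b<|p|}\,dr\,d\varphi$ under $w=v+\ell n$. By \eqref{c5},
\[
\int\xi^jK_1\le\frac2{|p|}\int_0^\infty\Big(1+\frac{3r^2}{4|p|^2}\Big)^{-j/2}r\,dr=\frac{8|p|}{3(j-2)} .
\]
Let $\hat p=p/|p|$. For a suitable origin of $\varphi$,
\[
u_1=\Big(|p|+\frac{\ell b}{|p|}\Big)\hat p_1+\varrho\sqrt{1-\hat p_1^2}\,\cos\varphi,\qquad\varrho:=\ell\sqrt{1-b^2/|p|^2}.
\]
On $\{\xi\ge1/2\}\cap\mathcal B_\delta$ we have $\varrho\le r\le2|p|$ and $|u_1|\le2\delta|p|$. If this set is not empty, then $|\hat p_1|\le2\delta+2(1-\hat p_1^2)^{1/2}$, which forces $(1-\hat p_1^2)^{1/2}\ge1/4$. So, for fixed $r$, $\cos\varphi$ lies in an interval of length $16\delta|p|/\varrho$, and $\varphi$ in a set of measure at most $C(\delta|p|/\varrho)^{1/2}$. Since $\varrho\ge\frac r2(1-r^2/(4|p|^2))^{1/2}$, integration over $r\in(0,2|p|)$ gives the second bound in \eqref{c4} for $K_1$.

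\emph{The case $v=z'$.} Write $u=rn+u_\perp$. Since $dv=\ell^2\ell'\,dr\,dn$, the measure $K_2$ is carried by the plane $u\cdot n=r$, where $n=\hat p$ and $\ell(r)=|p|$, and
\[
K_2=\frac r{\pi\ell^2\ell'}\,du_\perp\le\frac4{\pi|p|}\,du_\perp .
\]
From $|u|^2\ge|p|^2+|u_\perp|^2$ we get $\int\xi^jK_2\le8|p|/(j-2)$. On $\{\xi\ge1/2\}$, the radial projection of this plane onto $\mathbb S^2$ has Jacobian $r/|u|^3\ge1/(8|p|^2)$. The directions in $\mathcal B_\delta$ have area $4\pi\delta$, so $K_2(\{\xi\ge1/2\}\cap\mathcal B_\delta)\le128\,\delta|p|$.

Adding the two cases completes \eqref{c3} and the second bound in \eqref{c4}. The first bound in \eqref{c4} follows from \eqref{c3} with $j=3$.
\end{proof}

Collisions in $\mathcal B_\delta$ are poorly detected by the fluxes of Lemma~\ref{L1}. The second estimate below shows that in $L_3$ the loss term absorbs them.

\begin{lemma}\label{L3}
There are $\gamma<1$, $L$, and $C$, depending only on $k$, such that for $f=f(v)\ge0$ with $\|f\|_k<\infty$, and $h=\br v^{13}f$,
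\begin{gather}
\br v^kQ^+(f)\le\|f\|_k\Big(\gamma\,\nu[f]+C\int\br zf(z)\,dz\Big),\label{c6}\\
\int h^2\br v^{13}Q^+(f)\,dv\le\gamma\int\nu[f]h^3\,dv+C\iint_{\br w\le L\br z}|u_1|\,h(w)^3f(z)\,dw\,dz .\label{c7}
\end{gather}
\end{lemma}

\begin{proof}
As $\gamma_k<\gamma_{13}<1$, we can fix $\varepsilon\in(0,1/2)$ and $\gamma_0<1$ with $(1-2\varepsilon)^{-j}\gamma_j\le\gamma_0$ for $j\in\{13,k\}$. Let
\[
\mathcal R_1=\{\br z\le\varepsilon\br v\},\qquad\mathcal R_2=\{\br w>\varepsilon\br v,\ \br z>\varepsilon\br v,\ \xi\ge1/2\}.
\]
Since $|v-w|+|v-z|\ge|u|$, these sets and their images under $w\leftrightarrow z$ cover all triples. On $\mathcal R_1$ we have $|p|\ge(1-\varepsilon)\br v$ and $\br w\ge|u|-|z|\ge\frac{1-2\varepsilon}{1-\varepsilon}|u|$, whence $\br v/\br w\le\xi/(1-2\varepsilon)$. By the symmetry of $\mathfrak m$,
\begin{equation}\label{c8}
\br v^jQ^+(f)\le\iint\Big[\frac{\xi^j}{(1-2\varepsilon)^j}+\frac{\mathbf 1_{\mathcal R_2}}{\varepsilon^j}\Big]\br w^jf(w)f(z)\,K(v,z;dw)\,dz .
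\end{equation}
On $\mathcal R_2$ we have $|p|\le2\br z/\varepsilon$ and $\br w\le\br z+2|p|\le L\br z$ with $L=5/\varepsilon$. Thus \eqref{c6}, with any $\gamma\ge\gamma_0$, follows from \eqref{c8} and Lemma~\ref{L2}.

Next multiply \eqref{c8}, for $j=13$, by $h(v)^2$ and integrate. Put $\mathcal N=\int\nu[f]h^3$. By $h(v)^2h(w)\le\frac23h(v)^3+\frac13h(w)^3$ and \eqref{c3}, the first term contributes at most $\gamma_0\mathcal N$. For the second, we use
\[
h(v)^2h(w)\le\lambda h(v)^3+\lambda^{-2}h(w)^3,
\]
with $\lambda=\Lambda$ on $\mathcal B_\delta$ and $\lambda=1/\Lambda$ elsewhere. Lemma~\ref{L2} bounds its contribution by $\varepsilon^{-13}$ times
\[
\Big(C\Lambda\sqrt\delta+\frac2{\Lambda^2}+\frac C\Lambda\Big)\mathcal N+\frac{2\Lambda^2}\delta\iint_{\br w\le L\br z}|u_1|\,h(w)^3f(z)\,dw\,dz .
\]
Taking first $\Lambda$ large and then $\delta$ small gives \eqref{c7} with $\gamma=(1+\gamma_0)/2$.
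\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
\emph{Step 1: local theory for rods.} In \eqref{a2}, the two terms are equal by symmetry. Change variables from $w$ to $v=z'$ at fixed $z$. Since $r/\ell'\le4\ell=4|v-z|$, we find
\begin{equation}\label{c9}
Q^+(f)\le4\|f\|_0\,\nu[f].
\end{equation}
The velocities $w',z'$ lie between $w$ and $z$, so $Q^+$ preserves the support condition. Thus $Q$ is a bounded quadratic map on the span of $X$. For short times, the map $g\mapsto f$ defined by
\begin{equation}\label{c10}
\partial_tf+v_1\partial_xf+\nu[g]f=Q^+(g),\qquad f(0)=f_0,
\end{equation}
is a contraction on a bounded set of nonnegative functions. This gives a solution on a time interval depending only on $V$ and $\|f_0\|_0$. It is unique by Gronwall's lemma.

\emph{Step 2: local theory for spheres.} Define $Q_R$, $Q_R^+$, and $\nu_R$ by keeping only the collisions with $|u|\le R$. Since $|p|\le|u|$, estimate \eqref{c6} holds for $Q_R^+$ and $\nu_R$ with the same constants. As $\nu_R[f]\le R\rho$, the quadratic map $Q_R$ is bounded for $\|\cdot\|_k$. The scheme \eqref{c10} therefore gives a solution $f_R\ge0$ of the truncated equation, which exists as long as $N(t)=\sup_{s\le t}\|f_R(s)\|_k$ is finite. The function $N$ is continuous. We apply Duhamel's formula, \eqref{c6}, and the inequality
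\begin{equation}\label{c11}
\int_{t_1}^t\nu^\#(s)\exp\Big(-\int_s^t\nu^\#\Big)ds\le1
\end{equation}
to get $(1-\gamma)N(t)\le N(0)+CtN(t)^2$. Hence $N\le2N(0)/(1-\gamma)$ on an interval $[0,T_0]$ that depends only on $k$ and $\|f_0\|_k$.

Let $f_1,f_2\in X$, $g=f_1-f_2$, $\bar f=(f_1+f_2)/2$, and $\phi=\br v^2\sgn g$. Since collisions do not increase the energy,
\begin{align*}
\int[Q(f_1)-Q(f_2)]\phi\,dv&=\int g(w)\bar f(z)\big[\phi(w')+\phi(z')-\phi(w)-\phi(z)\big]d\alpha\\
&\le2\iint|u|\br z^2|g(w)|\bar f(z)\,dw\,dz\le C\|\bar f\|_k\int\br v^2|g|\,dv .
\end{align*}
This proves uniqueness. Moreover, $Q(f_R)-Q_R(f_R)=O(1/R)$ in $L_1(\br v^2dv\,dx)$. By the same estimate, $(f_R)$ is a Cauchy family in this space, uniformly on $[0,T_0]$, and its limit is a mild solution.

In both cases we obtain a unique maximal solution, and $\|f(t)\|_k$ is unbounded if $T<\infty$. Assume now that $T<\infty$ and $\mathcal C(0,T)<\infty$. We show that $\|f(t)\|_k$ is bounded.

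\emph{Step 3: small fluxes.} We have $f^\#(t)\le f_0+\int_0^TQ^+(f)^\#ds$, and the right-hand side is a fixed function in $L_1(\T\times\R^d)$. Hence $\omega_a\to0$ as $a\to0$. Let $L$ be as in Lemma~\ref{L3} if $d=3$, and $L=\br V$ if $d=1$. Set
\[
\Phi(t_1):=\operatorname*{ess\,sup}_{y,w}\int_{t_1}^T\!\!\int_{\br w\le L\br z}|z_1-w_1|\,f(t,y+tw_1,z)\,dz\,dt .
\]
By \eqref{c1} with $\beta=\sgn(z_1-w_1)\mathbf 1_{\br w\le L\br z}$,
\[
\Phi(t_1)\le\omega_a+\frac{(L+1)(M+E)}{2a}(T-t_1)+\mathcal C(t_1,T).
\]
Letting $t_1\to T$ and then $a\to0$ shows that $\Phi(t_1)\to0$. For rods, \eqref{c9} gives $\sup_{[t_1,T)}\|f\|_0\le2\|f(t_1)\|_0$ as soon as $\Phi(t_1)\le1/8$, which concludes that case.

\emph{Step 4: an $L_3$ bound for spheres.} Let $h=\br v^{13}f$ and $t_1<t_2<T$. Put
\[
\bar h=\sup_{t_1\le t\le t_2}h^\#(t),\qquad A=\iint h(t_1)^3,\qquad G=3\int_{t_1}^{t_2}\!\!\iint h^2\br v^{13}Q^+(f).
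\]
Both $A$ and $G$ are finite because $k\ge15$. Integrating the equation for $h^3$ along characteristics gives
\[
\iint\bar h^3\le A+G,\qquad3\int_{t_1}^{t_2}\!\!\iint\nu[f]h^3\le A+G .
\]
In the last term of \eqref{c7} we substitute $x=y+tw_1$ and use $h^\#\le\bar h$. We obtain
\[
G\le\big(\gamma+3C\Phi(t_1)\big)(A+G).
\]
Fix $t_1$ such that $\gamma+3C\Phi(t_1)<1$ and $T-t_1\le1$. Then $G$ is bounded independently of $t_2$. From now on $\bar h$ denotes the supremum over $[t_1,T)$, and it belongs to $L_3(\T\times\R^3)$.

\emph{Step 5: a pointwise bound for spheres.} For $t_2\in(t_1,T)$ and $c\ne0$, H\"older's inequality and periodicity give
\[
\int_{t_2}^T\bar h(y+ct,z)\,dt\le(T-t_2)^{2/3}\big(1+|c|^{-1}\big)^{1/3}\|\bar h(\cdot,z)\|_{L_3(\T)} .
\]
We take $c=v_1-z_1$ and note that $\int\br z^{-18}(1+|v_1-z_1|^{-1})^{1/2}dz$ is bounded uniformly in $v$. H\"older's inequality in $z$ then yields
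\[
\int_{t_2}^T\!\!\int\br zf(t,y+tv_1,z)\,dz\,dt\le C(T-t_2)^{2/3}\|\bar h\|_{L_3}.
\]
By Duhamel's formula, \eqref{c6}, and \eqref{c11}, the function $N(t)=\sup_{[t_2,t]}\|f\|_k$ satisfies
\[
N(t)\le N(t_2)+\big(\gamma+C(T-t_2)^{2/3}\|\bar h\|_{L_3}\big)N(t).
\]
For $t_2$ close to $T$, this bounds $N$ on $[t_2,T)$, a contradiction. \qed

\section{Existence of global solutions for spheres}\label{s4}

Let $d=3$, and let $f$ be a maximal solution with existence time $T<\infty$. For $t<T$, we abbreviate $\mathcal C=\mathcal C(0,t)$ and $\mathcal D=\mathcal D(t)$, and we introduce the number of crossings
\[
\mathcal X:=\int_0^t\!\!\int_\T\!\iint|u_1|F\,dw\,dz\,dx\,ds .
\]
Constants may depend on $f_0$, $e$, and $T$, but not on $t$.

\subsection{The entropy dissipation}

\begin{lemma}\label{L4}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\mathcal D\le(\kappa+\varepsilon)\,\mathcal C+C_\varepsilon$.
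\end{lemma}

\begin{proof}
By (H1), $\vartheta'\le e\le1$, so (H2) gives $c_0^2(1+r)^{-2}\le J\le1$. We claim that
\begin{equation}\label{d1}
\log(1/J(r))\le\kappa+\varepsilon+C_\varepsilon(1-e(r)^2)r^2,\qquad r\ge0 .
\end{equation}
If the closed set $\{\log(1/J)\ge\kappa+\varepsilon\}$ is not empty, it has a least element $r_1>0$. We have $e(r_1)<1$, since otherwise $e=1$ on $[0,r_1]$ and $J(r_1)=1$. For $r\ge r_1$, the function $(1-e(r)^2)r^2\ge(1-e(r_1)^2)r^2$ dominates a multiple of $\log(1/J)$. This proves \eqref{d1}.

We now justify \eqref{b3} as an inequality. For $\eta\in(0,1]$ let $f_\eta=f+\eta\br v^{-k}$, and form $F_\eta$ and $\tilde F_\eta$ from $f_\eta$. Then $(\partial_t+v_1\partial_x)f_\eta=Q(f)$, and $\log f_\eta$ grows at most logarithmically in $v$. So we may use the chain rule, and since $F_\eta\ge F$,
\[
2\frac d{dt}\iint f_\eta\log f_\eta=\int_\T\!\int F\log\frac{\tilde F_\eta}{JF_\eta}\,d\alpha\,dx\le\int_\T\!\int F\Big[\log\frac1J-\log\frac F{\tilde F_\eta}\Big]d\alpha\,dx .
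\]
As $\eta\downarrow0$, the function $F\log(F/\tilde F_\eta)$ increases to $F\log(F/\tilde F)$, and it stays above the integrable function $F-\tilde F_1$. By monotone convergence, \eqref{b3} holds with $\le$ in place of $=$. Finally, $f\log f\ge-|v|^2f-\exp(-|v|^2)$ bounds $\mathcal H(t)$ from below. The lemma follows from \eqref{d1} and \eqref{b1}.
\end{proof}

\begin{lemma}\label{L5}
For every $\lambda>0$,
\begin{equation}\label{d2}
\int_0^t\!\!\iint|Q(f)|\le\sqrt{2\,\mathcal C\mathcal D},\qquad\frac\lambda{64}\,\mathcal C\le\mathcal D+\exp(\lambda)\,\mathcal X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{b2}, $\int Q(f)\phi\,dv=\frac12\int(F-\tilde F)[\phi(w')+\phi(z')]\,d\alpha$ for bounded $\phi$. Hence $\int|Q(f)|\,dv\le\int|F-\tilde F|\,d\alpha$. Both $F$ and $\tilde F$ have total integral $\mathcal C$, so the first bound is the Csisz\'ar--Kullback--Pinsker inequality.

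Let $u'=w'-z'$ and $\Theta=|u'_1|/|u'|\in[0,1]$. By Young's inequality and convexity,
\[
F\log(F/\tilde F)-F+\tilde F\ge\lambda\Theta F-\big(\exp(\lambda\Theta)-1\big)\tilde F\ge\lambda\Theta F-\exp(\lambda)\,\Theta\tilde F .
\]
The total integral of $\Theta\tilde F$ is $\mathcal X$, by \eqref{b2}. It is therefore enough to show that, for fixed $u$, the mean of $\Theta$ with respect to $(u\cdot n)_+dn$ is at least $1/64$. Let $\hat u=u/|u|$ and write $n=\sqrt\tau\,\hat u+\sqrt{1-\tau}\,\zeta$. Then $\tau$ is uniform on $(0,1)$, the unit vector $\zeta\perp u$ is uniform and independent of $\tau$, and
\[
u'/|u|=\big(1-(1+e)\tau\big)\hat u-(1+e)\sqrt{\tau(1-\tau)}\,\zeta,\qquad e=e(|u|\sqrt\tau).
\]
We use $|u'|\le|u|$ and the symmetry $\zeta\mapsto-\zeta$. For $\tau\in[1/8,1/4]$, the mean of $\Theta$ over $\zeta$ is then at least
\[
\max\Big\{\frac{|\hat u_1|}2,\ \frac{\sqrt7}8\cdot\frac2\pi\sqrt{1-\hat u_1^2}\Big\}\ge\frac18 .
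\]
This range of $\tau$ has length $1/8$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Apply \eqref{c2} with $\beta=\sgn(w_1-z_1)$. Since $|\psi|\le\omega_a/2$, the first bound in \eqref{d2} gives
\begin{equation}\label{d3}
\mathcal X\le C_a+\omega_a\sqrt{2\,\mathcal C\mathcal D}.
\end{equation}
This is the estimate of the quadratic term by mass and dissipation. Next take $\lambda=64(\kappa+2)$ in \eqref{d2}. With Lemma~\ref{L4} for $\varepsilon=1$, we get $\mathcal C\le C+\exp(\lambda)\mathcal X$. Inserting \eqref{d3} and using Lemma~\ref{L4} again, we find
\[
\mathcal C\le\exp(\lambda)\,\omega_a\sqrt{2(\kappa+\varepsilon)}\;\mathcal C+C_{a,\varepsilon}\big(1+\sqrt{\mathcal C}\big).
\]
If $\omega_a<m_*$ for some $a$, then by \eqref{b4} the coefficient of $\mathcal C$ on the right is less than one for small $\varepsilon$. This gives $\mathcal C(0,T)<\infty$, contrary to Theorem~\ref{T3}. Therefore
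\begin{equation}\label{d4}
\omega_a\ge m_*\quad\text{for all }a\in(0,1/2].
\end{equation}
If $e(0)=1$, then $m_*=\infty$, while $\omega_a\le M$. So $T$ cannot be finite, which proves (i).

Let $e(0)<1$. For $\phi\in C^1(\T)$ we have $|\frac d{dt}\int\rho\phi\,dx|\le(M+E)\sup|\phi'|$. Thus $\rho$ extends to a weakly continuous family of measures on $[0,T]$. By \eqref{d4}, there are times $t_i<T$ and intervals of length tending to zero on which $\rho(t_i)$ has mass at least $m_*-1/i$. Along a subsequence, $t_i\to t_0$ and the intervals shrink to a point $x_0$. Then $\rho(t_0)(\{x_0\})\ge m_*$. Since $\rho(t)$ is a bounded function for $t<T$, we must have $t_0=T$. This proves (ii). \qed

\section{Existence of global solutions for rods}\label{s5}

Let $d=1$, and suppose that the maximal solution has existence time $T<\infty$. For $t_1\in[0,T)$ put
\[
q_{t_1}(v):=\int_{t_1}^T\!\!\int_\T Q^+(f)(t,x,v)\,dx\,dt\in[0,\infty].
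\]
This function vanishes for $|v|>V$, and its integrability on a given set does not depend on $t_1$. By Theorem~\ref{T3}, it suffices to prove that $q_0$ is integrable near every point. We do this first outside a finite set, and then at the remaining points. Integrating \eqref{a1} shows that, for $0\le\chi(v)\le1$ and $t_1<t_2<T$,
\begin{equation}\label{e1}
\Big|\int_{t_1}^{t_2}\!\!\iint\chi\,Q^+(f)-\int_{t_1}^{t_2}\!\!\iint\chi\,\nu[f]f\Big|\le M .
\end{equation}

\subsection{Reduction to finitely many velocities}
Take $a=1/2$ and $\beta=(w-z)/(2V)$ on $[-V,V]^2$ in \eqref{c2}. Then $\psi$ is affine in the velocity, so the collision term vanishes. We recover Bony's estimate
\begin{equation}\label{e2}
B:=\int_0^T\!\!\int_\T\!\iint|u|^2F\,dw\,dz\,dx\,dt<\infty .
\end{equation}
Since $|w'-w|\le|u|$, this has two consequences. First, the velocity distribution $\mu_t=(\int f(t)\,dx)\,dv$, tested against a Lipschitz function, has bounded variation in time. It therefore converges weakly to a measure $\mu_T$ as $t\to T$. Second,
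\begin{equation}\label{e3}
U(v):=\int_0^T\!\!\int_\T\Big|\int_v^\infty Q(f)\,dz\Big|\,dx\,dt\quad\text{satisfies}\quad\int_\R U\,dv\le B .
\end{equation}

\begin{lemma}\label{L6}
If $\mu_T(\{v_0\})<1/2$, then $q_0$ is integrable near $v_0$.
\end{lemma}

\begin{proof}
There are $m<1/2$, $t_1<T$, and a Lipschitz function $\chi$ with values in $[0,1]$, equal to one near $v_0$, such that $\mu_t(\operatorname{supp}\chi)\le m$ for $t\ge t_1$. Let $Y=\int_{t_1}^{t_2}\iint\chi\,\nu[f]f$. Use \eqref{c2} with $a=1/2$ and
\[
\beta(w,z)=\sgn(w-z)\min\{\chi(w),\chi(z)\}.
\]
By \eqref{e2}, the left-hand side is at least $Y-B\operatorname{Lip}(\chi)$. On the right, $|\psi|\le m\chi/2$, and $\int_{t_1}^{t_2}\iint\chi|Q(f)|\le2Y+M$ by \eqref{e1}. Hence $(1-2m)Y$ is bounded independently of $t_2$, and \eqref{e1} gives $\int\chi q_{t_1}<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
By Lemma~\ref{L6}, $q_0$ is locally integrable outside a finite set. Fix any $v_0$. By \eqref{e3}, we may choose $\bar v>v_0$ such that $U(\bar v)<\infty$ and $q_0$ is integrable on $[v,\bar v]$ for each $v\in(v_0,\bar v)$. For $t_1<T$, define
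\[
Z(v):=\int_v^{\bar v}q_{t_1}(z)\,dz<\infty,\qquad v_0<v\le\bar v .
\]

For rods, the collision frequency integrated along a characteristic is exactly the flux through it. We apply \eqref{c1} with $a=1/2$, $w=v$, and $\beta=\sgn(z-v)$. Since $\int Q(f)\,dz=0$,
\[
\frac12\Big|\int\beta\,Q(f)\,dz\Big|\le\Big|\int_{\bar v}^\infty Q(f)\,dz\Big|+\int_v^{\bar v}|Q(f)|\,dz .
\]
Together with \eqref{e1}, this gives, for almost every $y$ and $v\in(v_0,\bar v)\cap[-V,V]$,
\begin{equation}\label{e4}
\int_{t_1}^T\nu[f]^\#(t,y,v)\,dt\le A_0+2Z(v),\qquad A_0:=2M+2VMT+U(\bar v).
\end{equation}
The constant $A_0$ does not depend on $t_1$.

Consider now the mass of the particles whose last collision before time $T$ takes place after $t_1$, namely
\[
\eta(t_1):=\int_{t_1}^T\!\!\iint Q^+(f)^\#(s,y,v)\exp\Big(-\int_s^T\nu[f]^\#(t,y,v)\,dt\Big)\,dv\,dy\,ds .
\]
For $t_2<T$, Duhamel's formula gives
\[
f^\#(t_2)\ge\int_0^{t_2}Q^+(f)^\#(s)\exp\Big(-\int_s^T\nu[f]^\#\Big)ds .
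\]
Integrating in $(y,v)$ and letting $t_2\to T$, we get $\eta(0)\le M$. Hence $\eta(t_1)\to0$ as $t_1\to T$. We fix $t_1$ with $\eta(t_1)\le\frac14\exp(-A_0)$. By \eqref{e4} and $Z'=-q_{t_1}$,
\[
\frac14\ge\exp(A_0)\,\eta(t_1)\ge\int_v^{\bar v}q_{t_1}(z)\exp(-2Z(z))\,dz=\frac{1-\exp(-2Z(v))}2
\]
for all $v\in(v_0,\bar v)$. Thus $Z\le\frac12\log2$, and $q_0$ is integrable on $(v_0,\bar v)$. The reflection $(x,v)\mapsto(-x,-v)$ gives integrability to the left of $v_0$. As $v_0$ is arbitrary and $[-V,V]$ is compact, $\mathcal C(0,T)=\int q_0<\infty$. This contradicts Theorem~\ref{T3}. \qed

\begin{remark}
We do not know whether spheres with $e(0)<1$ and $M\ge m_*$ can collapse. As $e(0)\to1$, the threshold $m_*$ grows like $(1-e(0))^{-1/2}$. This is the order of the system size, in mean free paths, at which clustering is predicted \cite{GZ}, although the constant in \eqref{b4} is far from optimal. The argument of Section~\ref{s5} does not carry over directly. For spheres, the collision frequency also involves the transverse velocities, so it is not a flux and \eqref{e4} is lost.
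\end{remark}

\end{document}
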